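\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\tL}{\widetilde\Lambda}

\title[Odd cycles and spectral radius]{Odd cycles and the spectral radius of integral graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

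\begin{abstract}
We prove that every connected non-bipartite integral graph with spectral radius $\rho$ has at least $c\rho$ odd cycles, where $c>0$ is an absolute constant. Braga, Moraes and Santos obtained a linear bound for graphs that become bipartite when one edge is deleted, and deduced that $C_3$ is the only non-bipartite integral unicyclic graph. Our bound needs no such hypothesis. More precisely, for every $s\ge1$ the odd cycles $C$ satisfy $\sum_C s^{-|C|}\ge e^{-Ks}\rho$ with $K$ absolute, and the dependence on each of $\rho$ and $s$ is optimal up to the value of $K$. It follows that odd girth $g$ forces $(cg)^g\rho$ odd cycles, and that cyclomatic number $k$ forces $\rho\le e^{O(\sqrt k)}$. We also determine all connected non-bipartite integral graphs that are one edge away from being bipartite.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with adjacency matrix $A(G)$ and spectral radius $\rho$. The graph is \emph{integral} when the spectrum of $A(G)$ lies in $\Z$. Harary and Schwenk~\cite{HS} asked for a description of such graphs, and one line of work on their question concerns graphs with few cycles. Omidi~\cite{Omidi} found all integral graphs with at most two cycles and no zero eigenvalue. Infinite families of integral unicyclic graphs were built around a square in~\cite{BDR} and around a hexagon in~\cite{BMSsun}. A single even cycle is therefore compatible with an arbitrarily large spectral radius.

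Odd cycles behave differently. Braga, Moraes and Santos~\cite[Theorem~1.1]{BMS} proved that a non-bipartite integral unicyclic graph must be $C_3$. They deduced this from a count of triangles~\cite[Theorem~2.3]{BMS}: if a connected non-bipartite integral graph can be made bipartite by deleting one edge, then it has at least $\rho-1$ triangles. The proof depends on there being just one such edge. For arbitrary integral graphs of odd girth $g$ they found $(g-1)!/2$ cycles of length $g$~\cite[Corollary~3.2]{BMS}, a number that does not grow with $\rho$.

We show that a bound linear in $\rho$ holds for all connected non-bipartite integral graphs, and that it persists when long cycles are discounted exponentially. Throughout, $C$ ranges over the odd cycles of $G$, and $|C|$ is the length of $C$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that every connected non-bipartite integral graph $G$ with spectral radius $\rho$ satisfies
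\[
\sum_{C}s^{-|C|}\ge e^{-Ks}\rho\qquad\text{for all real }s\ge1 .
\]
In particular, $G$ has at least $e^{-K}\rho$ odd cycles.
\end{theorem}

Hence, for each $N\ge1$, only finitely many connected integral graphs have exactly $N$ odd cycles, however many even cycles are allowed. The factor $\rho$ cannot be replaced by a superlinear function, and $e^{-Ks}$ cannot be replaced by $e^{-o(s)}$; see Examples~\ref{ex:linear} and~\ref{ex:odd}.

For the class treated in~\cite{BMS} we go from a bound to a complete list. Let $G_{t,p}$ consist of $t$ triangles sharing an edge $uv$, together with $p$ pendant vertices at $u$ and $p$ pendant vertices at $v$.

\begin{theorem}[One edge away from bipartite]\label{thm:books}
Let $G$ be a connected non-bipartite graph that becomes bipartite after the deletion of some edge. Then $G$ is integral if and only if $G\cong G_{t,p}$, where
\[
2t+p=a(a+1),\qquad p=b(b+1)
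\]
for some integers $a>b\ge0$. In that case $\rho=a+1$.
\end{theorem}

The only unicyclic graph in this list is $G_{1,0}=C_3$, so the main theorem of~\cite{BMS} is recovered. The choice $b=a-1$ gives exactly $\rho-1$ odd cycles. We do not know whether $\rho-1$ is a lower bound for all graphs in Theorem~\ref{thm:main}. Our constant $K$ is effective but large, and we do not compute it.

The proof of Theorem~\ref{thm:main} compares the spectra of $A(G)$ and $-A(G)$ to the right of a variable point $x$. When there are few odd cycles, the moments of their difference are close, for most $x$, to sums of nonnegative functions of $x$, one for each odd cycle. Integrality forces the first nonzero moments to be integers. Unless they are small, however, the sums decrease too steadily to stay near integers. So many moments vanish, and this turns out to contradict the Perron--Frobenius theorem.

Several ingredients have precedents. Ning and Zeng~\cite{NZ} combined the Sachs expansion with a Coulson-type integral to compare the positive and negative square energies of unicyclic graphs. Splines are used to represent higher order spectral shift functions by Dykema and Skripka~\cite{DS}. Our use of integer-valued polynomials is a one-sided version of~\cite[Proposition~3.1]{BMS}, and Theorem~\ref{thm:books} comes from the equality case of the rank-one comparison in~\cite[Theorem~1.2]{BMS}.

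\section{Odd cycles and the reflected spectrum}\label{sec:algebra}

In this section and the next, $G$ is connected, non-bipartite and integral, $A=A(G)$, and $\phi(G,z)=\det(zI-A)$. For $a\in\Z$, let $d(a)$ be the multiplicity of $a$ as an eigenvalue of $A$ minus that of $-a$. The Perron--Frobenius theorem~\cite{BH} gives $d(\rho)=1$. We study the rational function
\[
R(z)=\frac{\det(zI+A)}{\det(zI-A)}=\prod_{a\in\Z}(z-a)^{-d(a)}
\]
and the one-sided moments
\[
m_r(x)=\sum_{a>x}d(a)\frac{(a-x)^{r+1}}{(r+1)!}\qquad(r\ge-1).
\]
A \emph{half-integer} is an element of $\frac12+\Z$.

\begin{lemma}\label{lem:integers}
Let $x$ be a half-integer and let $j\ge1$ be odd. If $m_r(x)=0$ for $-1\le r\le j-2$, then $m_{j-1}(x)$ and $m_j(x)$ are integers.
\end{lemma}

\begin{proof}
By hypothesis, $\sum_{a>x}d(a)f(a)=0$ for every polynomial $f$ of degree at most $j-1$. The polynomial $\binom{w+j/2}{j+1}$ is even in $w$, so it has no term of degree $j$. Therefore
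\[
m_{j-1}(x)=\sum_{a>x}d(a)\binom aj,\qquad m_j(x)=\sum_{a>x}d(a)\binom{a-x+j/2}{j+1},
\]
and $a-x+j/2$ is an integer.
\end{proof}

Write $A=U\operatorname{diag}(\lambda_1,\dots,\lambda_n)U^T$ with $U$ orthogonal. For a vertex set $S$ and a function $h$, the Cauchy--Binet formula expresses a principal minor of $h(A)$ as
\begin{equation}\label{eq:CB}
\det h(A)[S]=\sum_{|I|=|S|}(\det U[S,I])^2\prod_{i\in I}h(\lambda_i)=\E\prod_{a\in\Lambda_S}h(a).
\end{equation}
Here $\Lambda_S$ is the random multiset $\{\lambda_i:i\in I\}$, where $I$ is chosen with probability $(\det U[S,I])^2$. This is a determinantal probability measure in the sense of~\cite{Lyons}. For a multiset $\Lambda$ put $F_\Lambda(z)=\prod_{a\in\Lambda}(z-a)^{-1}$. Jacobi's complementary minor identity gives
\begin{equation}\label{eq:jacobi}
\E F_{\pm\Lambda_S}(z)=\frac{\det\bigl(zI\mp A(G-S)\bigr)}{\det(zI\mp A)}.
\end{equation}

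The letter $\cC$ denotes a set of pairwise vertex-disjoint odd cycles, and $|\cC|$ is the number of its cycles. We write $\Lambda_C$ and $\Lambda_\cC$ for the multisets attached to the vertex sets of $C$ and $\cC$. Let $\tL_C=\pm\Lambda_C$, with one independent uniformly random sign, and define
\[
F_C=\E F_{\tL_C},\qquad X(\omega,z)=\sum_{\cC\ne\varnothing}(4\omega)^{|\cC|}\,\E F_{\Lambda_\cC}(z).
\]

\begin{lemma}\label{lem:sachs}
We have $R(z)=1+X(1,z)$ and
\[
\partial_\omega X(0,z)+\frac{\partial_\omega X(1,z)}{R(z)}=8\sum_CF_C(z).
\]
\end{lemma}

\begin{proof}
For any graph $G'$, the Sachs expansion~\cite{CDS} writes $\phi(G',z)$ as a sum over the subgraphs whose components are edges and cycles. Each edge component has weight $-1$, each cycle has weight $-2$, and each uncovered vertex has weight $z$. In $\det(zI+A(G'))$ the only change is that odd cycles have weight $2=-2+4$. Hence
\[
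\det\bigl(zI+A(G')\bigr)=\sum_{\cC\text{ in }G'}4^{|\cC|}\phi(G'-V(\cC),z),
\]
where $\cC=\varnothing$ is included. Taking $G'=G$ and using \eqref{eq:jacobi} proves the first claim. Taking $G'=G-V(C)$ and summing over $C$ gives
\[
4\sum_C\det\bigl(zI+A(G-V(C))\bigr)=\phi(G,z)\,\partial_\omega X(1,z).
\]
Thus $\partial_\omega X(1,z)/R(z)=4\sum_C\E F_{-\Lambda_C}(z)$, while $\partial_\omega X(0,z)=4\sum_C\E F_{\Lambda_C}(z)$.
\end{proof}

Let $\nu_C$ be the law of a uniformly chosen element of $\tL_C$. It is a probability measure on $\Z\cap[-\rho,\rho]$. The next lemma bounds the contribution of several cycles by those of single cycles.

\begin{lemma}\label{lem:det}
Let $h$ be a bounded positive function on $\mathbb R$, and let $I$ be an interval. Put $H(\Lambda)=\prod_{a\in\Lambda}h(a)$, let $\chi(\Lambda)$ be the number of elements of $\Lambda$ in $I$, and set $p_C=\E H(\tL_C)$ and $w_C=\E(H\chi)(\tL_C)$. Then
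\begin{equation}\label{eq:single}
p_C\le\|h\|_\infty^{|C|-2}\int h^2\,d\nu_C,
\end{equation}
and, for every nonempty $\cC$,
\begin{equation}\label{eq:several}
\E H(\Lambda_\cC)\le\prod_{C\in\cC}2p_C,\qquad
\E(H\chi)(\Lambda_\cC)\le3\sum_{C\in\cC}2w_C\prod_{C'\in\cC\setminus\{C\}}2p_{C'}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:CB} to $1+th$ and differentiate at $t=0$. This shows that $\tr h(A)[V(C)]=|C|\,\E h(a)$, where $a$ is a uniformly chosen element of $\Lambda_C$. The arithmetic--geometric mean inequality now gives
\[
\E H(\Lambda_C)\le(\E h(a))^{|C|}\le\|h\|_\infty^{|C|-2}\,\E h(a)^2 .
\]
Averaging with the same inequality for the reflection of $h$ proves \eqref{eq:single}.

Let $S=V(\cC)$, $M=h(A)[S]$ and $M'=(h1_I)(A)[S]$. Then $M$ is positive definite and $M'$ is positive semidefinite. By \eqref{eq:CB}, $\E H(\Lambda_\cC)=\det M$, and $\E(H\chi)(\Lambda_\cC)$ is the derivative of $\det(M+tM')$ at $t=0$. Let $D$ be the block diagonal part of $M$, with one block for each cycle, and put $Z=D^{-1/2}MD^{-1/2}$ and $Z'=D^{-1/2}M'D^{-1/2}$.

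Since $\tr Z=|S|$, we have $\det Z\le1$. Each eigenvalue of the adjugate $\adj Z$ is a product of $|S|-1$ eigenvalues of $Z$, so it is at most $(|S|/(|S|-1))^{|S|-1}<3$. Consequently $\det M\le\det D=\prod_{C\in\cC}\E H(\Lambda_C)$, and
\begin{align*}
\E(H\chi)(\Lambda_\cC)&=\det D\cdot\tr\bigl((\adj Z)Z'\bigr)\le3\det D\cdot\tr(D^{-1}M')\\
&=3\sum_{C\in\cC}\E(H\chi)(\Lambda_C)\prod_{C'\in\cC\setminus\{C\}}\E H(\Lambda_{C'}).
\end{align*}
Finally, $\E H(\Lambda_C)\le2p_C$ and $\E(H\chi)(\Lambda_C)\le2w_C$.
\end{proof}

Given a half-integer $x$, let $\Gamma$ be the positively oriented boundary of a large half-disc with centre $x$ in $\operatorname{Re}z\ge x$. For $r\ge0$ write
\[
\langle F\rangle_r=\frac1{2\pi\ii}\int_\Gamma(z-x)^rF(z)\,dz,
\]
the dependence on $x$ being understood. Let $\Lambda=\{a_1,\dots,a_\ell\}$ be a multiset of integers with $\ell\ge3$. Then $\langle F_\Lambda\rangle_r$ is the divided difference of $a\mapsto(a-x)_+^r$ at $\Lambda$, where $t_+^r$ means $t^r$ for $t>0$ and $0$ otherwise. Put $Y=\sum_it_ia_i$, with $(t_1,\dots,t_\ell)$ uniform on the simplex $t_i\ge0$, $\sum t_i=1$. The Hermite--Genocchi formula~\cite{deBoor} states that the divided difference of $f\in C^{\ell-1}$ at $\Lambda$ equals $\E f^{(\ell-1)}(Y)/(\ell-1)!$. We need four consequences.

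\begin{enumerate}
\item[(D1)] $F_\Lambda(z)=\E(z-Y)^{-\ell}$ for large $|z|$.
\item[(D2)] If $r\ge\ell-1$, then $\langle F_\Lambda\rangle_r=\binom r{\ell-1}\E(Y-x)_+^{r+1-\ell}\ge0$.
\item[(D3)] If $r\ge\ell-1$, $a_1=\max\Lambda$ and $\tau=a_1-x>0$, then $\langle F_\Lambda\rangle_r\ge\tau^r\prod_{i\ge2}(\tau+|a_i-x|)^{-1}$.
\item[(D4)] $\langle F_\Lambda\rangle_{\ell-2}\ge0$, and its sum over all half-integers $x$ is at most $1$.
\end{enumerate}

The formula gives (D1) directly, and (D2) for $r\ge\ell$. Differentiating in $x$ between consecutive integers gives (D2) for $r=\ell-1$, and then
\[
(\ell-1)\langle F_\Lambda\rangle_{\ell-2}=-\frac d{dx}\PP(Y>x).
\]
For (D3), lower each $a_i$ with $i\ge2$ to $x-|a_i-x|$. This does not increase the expectation in (D2), and it leaves one simple pole inside $\Gamma$. For (D4), let $a_1=\max\Lambda$ and $a_2=\min\Lambda$. Only the $a_1-a_2$ half-integers between them contribute. Given $t_3,\dots,t_\ell$, the variable $Y$ is uniform on an interval of length $(t_1+t_2)(a_1-a_2)$. Since $\E(t_1+t_2)^{-1}=\ell-1$, each of these half-integers contributes at most $1/(a_1-a_2)$.

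Let $Y_C\in[-\rho,\rho]$ be the variable $Y$ formed from $\tL_C$ with independent weights $t_i$. For real $x$ define
\[
M_r(x)=4\sum_{|C|\le r+1}\frac{\E(Y_C-x)_+^{r+1-|C|}}{(r+1-|C|)!\,(|C|-1)!}.
\]
This function is nonnegative and nonincreasing, and it is identically zero for $r\le1$. By (D2), $r!\,M_r(x)=4\sum_{|C|\le r+1}\langle F_C\rangle_r$ at half-integers. For odd $j\ge3$ and $x\le\rho$ we have
\begin{equation}\label{eq:rec}
M_j(x)=\int_x^\rho M_{j-1},\qquad M_{j-1}(x)=\int_x^\rho M_{j-2}+\frac4{(j-1)!}\sum_{|C|=j}\PP(Y_C>x).
\end{equation}
We now use the zero diagonal of $A$ to show that $M_{j-1}$ cannot be flat where it is positive.

\begin{lemma}\label{lem:tail}
For odd $j\ge3$ and $\rho/2\le x<x'\le\rho$,
\[
M_{j-1}(x)-M_{j-1}(x')\ge4^{-j}\,\frac{x'-x}\rho\,M_{j-1}(x').
\]
\end{lemma}

\begin{proof}
The term $\int_x^\rho M_{j-2}$ in \eqref{eq:rec} satisfies this inequality because $M_{j-2}$ is nonnegative and nonincreasing. It remains to treat $\PP(Y_C>x)$ for a cycle $C=v_1\cdots v_j$. We condition on the sign in $\tL_C=\pm\Lambda_C$ and call the resulting variable $Y$.

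Let $A_k=A(G-\{v_1,\dots,v_{k-1}\})$. By \eqref{eq:jacobi} and Cramer's rule,
\[
\E F_{\pm\Lambda_C}(z)=\prod_{k=1}^j\bigl((zI\mp A_k)^{-1}\bigr)_{v_kv_k}=\E\prod_{k=1}^j(z-b_k)^{-1},
\]
where the $b_k$ are independent and the law of $b_k$ is the spectral measure of $\pm A_k$ at $v_k$. In particular $|b_k|\le\rho$ and $\E b_k=0$, so Markov's inequality gives $\PP(b_k\le\rho/4)\ge1/5$. Formula (D1) holds for arbitrary real nodes. It shows that $Y$ and $\sum_kt_kb_k$ have the same moments, and hence the same law. We may thus take $Y=\sum_kt_kb_k$.

Write $Y=(1-t_k)Y_k+t_kb_k$. The variables $Y_k$, $t_k$, $b_k$ are independent, and $1-t_k$ has density $(j-1)w^{j-2}$ on $[0,1]$. If $b_k$ is the smallest node, then $Y_k\ge Y$. Hence some fixed $k$ satisfies $\PP(Y_k>x')\ge\PP(Y>x')/j$. Given $Y_k=y\in(x',\rho]$ and $b_k=b\in[-\rho,\rho/4]$, the density of $Y$ at a point $\xi\in[x,x']$ is
\[
\frac{j-1}{y-b}\Bigl(\frac{\xi-b}{y-b}\Bigr)^{j-2}\ge\frac{j-1}{2\rho}\,3^{2-j}.
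\]
Therefore
\[
\PP(x<Y\le x')\ge\frac{(j-1)3^{2-j}}{10j}\,\frac{x'-x}\rho\,\PP(Y>x')\ge4^{-j}\,\frac{x'-x}\rho\,\PP(Y>x').\qedhere
\]
\end{proof}

\section{Sparse points and the proof of the main theorem}\label{sec:proof}

For $s\ge1$ put
\[
\nu_s=\sum_Cs^{-|C|}\nu_C,\qquad\varepsilon=e^{-\beta s},
\]
where $\beta$ is a large absolute constant to be fixed below. We assume from the start that $\varepsilon s^3\le10^{-4}$ for all $s\ge1$. All constants in the $O$-notation are absolute and independent of $\beta$. A half-integer $x$ is called \emph{$s$-sparse} if
\[
\nu_s([x-u,x+u])\le\varepsilon u\qquad\text{for all }u>0.
\]

Fix such an $x$. For $y>0$ let $h_y(a)=1/\max\{|a-x|,y\}$. Let $H_y$, $\chi_y$, $p_C(y)$ and $w_C(y)$ be the quantities in Lemma~\ref{lem:det} for $h=h_y$ and $I=[x+y,\infty)$. Put $P(y)=8\sum_Cp_C(y)$ and $W(y)=8\sum_Cw_C(y)$. Sparseness gives
\[
\int h_y^2\,d\nu_s=\int_y^\infty\nu_s([x-u,x+u])\,\frac{2\,du}{u^3}\le\frac{2\varepsilon}y .
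\]
It follows from \eqref{eq:single} that
\begin{equation}\label{eq:p}
\sum_{|C|=\ell}p_C(y)\le2\varepsilon y\Bigl(\frac sy\Bigr)^\ell\quad(y>0),\qquad
P(y)\le\frac{22\varepsilon s^3}{y^2}\le\frac1{100y^2}\quad(y\ge2s).
\end{equation}
These bounds control the sum over all cycle lengths only at a distance from the real axis. Integrality lets us cross the axis.

\begin{lemma}\label{lem:cross}
If $\beta$ is large enough and $x$ is $s$-sparse, then $x\ne\rho+\frac12$, and
\[
|R(z)-1|\le\varepsilon e^{O(s)}<\tfrac12\qquad\text{whenever }\operatorname{Re}z=x.
\]
\end{lemma}

\begin{proof}
Write $z=x+u+\ii y$, and suppose first that $|y|\ge2s+|u|/4$. The function $h(a)=1/|z-a|$ satisfies $h\le1/|y|$ and $h\le5h_{|y|}$. As in \eqref{eq:p}, the numbers $p_C$ defined by this $h$ satisfy $8\sum_Cp_C\le550\varepsilon s^3/y^2$. Lemma~\ref{lem:sachs} and \eqref{eq:several} give
\[
|R(z)-1|\le\exp(550\varepsilon s^3/y^2)-1=O(\varepsilon s),
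\]
and this is less than $1/2$. By Cauchy's estimate, $R'/R=O(\varepsilon)$ on the boundary of the region $\Sigma=\{|y|\le5s+|u|/4\}$.

The poles of $R'/R$ are simple and lie in $\Z$, so
\[
\Phi(z)=\sin(\pi z)\,e^{-(z-x)^2/s}\,\frac{R'(z)}{R(z)}
\]
is entire. On $\Sigma$ we have
\[
\bigl|\sin(\pi z)e^{-(z-x)^2/s}\bigr|\le e^{\pi|y|+(y^2-u^2)/s}\le e^{O(s)-u^2/(2s)}.
\]
Hence $\Phi$ tends to zero at infinity in $\Sigma$, and the maximum principle gives $|\Phi|\le\varepsilon e^{O(s)}$ on $\Sigma$. Therefore
\[
\Bigl|\sin(\pi z)\frac{R'(z)}{R(z)}\Bigr|\le\varepsilon e^{O(s)}\qquad(|z-x|\le5s).
\]
At $z=\rho$ the left side equals $\pi$, because $d(\rho)=1$. For large $\beta$ this excludes $x=\rho+\frac12$. On the line $\operatorname{Re}z=x$ we have $|\sin\pi z|\ge1$. Integrating $R'/R$ down from $x+2\ii s$ extends the bound on $R-1$ to the segment $|y|\le2s$.
\end{proof}

We can now compare $m_r$ with $M_r$. Let $c_\ell$ be the number of cycles of length $\ell$ in $G$. For odd $j\ge1$ put $T_j(x)=\frac4{j!}\sum_{|C|=j+2}\langle F_C\rangle_j$. By (D4),
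\begin{equation}\label{eq:T}
T_j\ge0,\qquad\sum_{x\in\frac12+\Z}T_j(x)\le\frac{4c_{j+2}}{j!}.
\end{equation}

\begin{proposition}\label{prop:approx}
There is an absolute constant $B\ge1$ with the following property for all sufficiently large $\beta$. If $x$ is $s$-sparse, then $m_{-1}(x)=0$, and for every odd $j\ge1$ and $r\in\{j-1,j\}$,
\[
|m_r(x)-M_r(x)|\le T_j(x)+4^{-j}\varepsilon e^{Bs}+B^jM_{j-3}(x).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cross} and $R(\infty)=1$, the principal logarithm of $R$ is defined along $\Gamma$. The argument principle gives $m_{-1}(x)=0$, and integration by parts gives $r!\,m_r(x)=\langle\log R\rangle_r$.

Call a quantity \emph{negligible} if its modulus is at most $\varepsilon e^{B_0s}(B_0s)^j$ for an absolute constant $B_0$. We have $r!\ge2^{-j}j!$ and $(8B_0s)^j/j!\le e^{8B_0s}$. So a negligible quantity divided by $r!$ has modulus at most $4^{-j}\varepsilon e^{9B_0s}$.

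\smallskip
\emph{Step 1: truncating the contour.}
Let $\Gamma'$ be $\Gamma$ without the segment between $x\pm4\ii s$, and define $\langle F\rangle_r'$ by integrating over $\Gamma'$ instead of $\Gamma$. By Lemma~\ref{lem:cross}, $\langle\log R\rangle_r-\langle\log R\rangle_r'$ is negligible.

Let $\cD=\{2s,4s,8s,\dots\}$. We claim that for every nonempty finite multiset $\Lambda$ in $\Z\cap[-\rho,\rho]$, with $\tau=\max\Lambda-x$ and $\tau'=\max\{\tau,2s\}$,
\begin{equation}\label{eq:contour}
|\langle F_\Lambda\rangle_r'|\le\sum_{y\in\cD,\ y\le\tau'}(4y)^{r+1}H_y(\Lambda)
\le(8s)^{r+1}H_{2s}(\Lambda)+\sum_{y\in\cD}(4y)^{r+1}(H_y\chi_y)(\Lambda).
\end{equation}
To see this, shrink the radius of $\Gamma'$ to $2\tau'$, which crosses no pole. On the arc $|F_\Lambda|\le H_{\tau'}(\Lambda)$, and $|F_\Lambda(x\pm\ii y)|\le H_y(\Lambda)$. Thus
\[
|\langle F_\Lambda\rangle_r'|\le\frac1\pi\int_{4s}^{2\tau'}y^rH_y(\Lambda)\,dy+\frac12(2\tau')^{r+1}H_{\tau'}(\Lambda).
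\]
The intervals $[2y,4y]$ with $y\in\cD$ and $y\le\tau'$ cover $[4s,2\tau']$, and $H_y$ is nonincreasing in $y$. This proves the first inequality. The second holds because $\chi_y(\Lambda)\ge1$ for $y\le\tau$.

\smallskip
\emph{Step 2: single cycles.}
Let $z$ lie on the deleted segment and put $y=\max\{|\operatorname{Im}z|,\frac12\}$. Then $|F_C(z)|\le p_C(y)$, so \eqref{eq:p} gives
\[
|z-x|^r\sum_{|C|\le r+2}|F_C(z)|\le4\varepsilon\sum_{3\le\ell\le r+2}s^\ell y^{r+2-\ell}\le\varepsilon(4s)^{r+2}.
\]
Hence $\sum_{|C|\le r+2}(\langle F_C\rangle_r-\langle F_C\rangle_r')$ is negligible. For the longer cycles, \eqref{eq:p} and the first inequality in \eqref{eq:contour} give
\[
\sum_{|C|\ge r+3}|\langle F_C\rangle_r'|\le\sum_{y\in\cD}(4y)^{r+1}\,4\varepsilon y\Bigl(\frac sy\Bigr)^{r+3}=\varepsilon(4s)^{r+2}.
\]
Up to a negligible error, therefore, $4\sum_C\langle F_C\rangle_r'$ equals $r!\,M_r(x)$ if $r=j-1$, and $r!\,(M_r(x)+T_j(x))$ if $r=j$.

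\smallskip
\emph{Step 3: several cycles.}
It remains to bound $\langle\mathcal E\rangle_r'$, where $\mathcal E=\log R-4\sum_CF_C$. Expand
\[
\log(1+X(\omega,z))=\sum_{i\ge1}\frac{(-1)^{i-1}}iX(\omega,z)^i=\sum_{q\ge1}L_q(z)\,\omega^q .
\]
Each $L_q$ is a finite linear combination of functions $\E F_\Lambda$, where $\Lambda$ is a multiset union of independent copies of some $\Lambda_{\cC_1},\dots,\Lambda_{\cC_i}$. Under such unions $H_y$ is multiplicative and $\chi_y$ is additive.

Take absolute values of all the numerical coefficients, and replace $F_\Lambda$ either by $H_y(\Lambda)$ or by $(H_y\chi_y)(\Lambda)$. By \eqref{eq:several}, the two series obtained from $X$ are dominated coefficientwise by $e^{\omega P(y)}-1$ and $3\omega W(y)e^{\omega P(y)}$. Those obtained from $\log(1+X)$ are then dominated by
\[
-\log\bigl(2-e^{\omega P(y)}\bigr)\qquad\text{and}\qquad\frac{3\omega W(y)e^{\omega P(y)}}{2-e^{\omega P(y)}}.
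\]
As $\log2>1/2$, their coefficients of $\omega^q$ are $O((2P(y))^q)$ and $O(W(y)(2P(y))^{q-1})$, respectively.

On $\Gamma'$ we have $|F_\Lambda|\le H_{2s}(\Lambda)$, and $P(2s)\le1/400$. The expansion thus converges uniformly for $z\in\Gamma'$ and $|\omega|\le2$. Lemma~\ref{lem:sachs} now shows that both the linear and the quadratic terms cancel:
\[
\mathcal E=\sum_{q\ge1}L_q-\frac12\Bigl(L_1+\sum_{q\ge1}qL_q\Bigr)=\sum_{q\ge3}\Bigl(1-\frac q2\Bigr)L_q .
\]
Applying \eqref{eq:contour} term by term, we obtain
\[
|\langle\mathcal E\rangle_r'|=O\Bigl((8s)^{r+1}P(2s)^3+\sum_{y\in\cD}(4y)^{r+1}W(y)P(y)^2\Bigr).
\]
By \eqref{eq:p}, the first term is negligible and the second is
\begin{equation}\label{eq:rest}
O\Bigl(4^j\sum_C\sum_{y\in\cD}y^{j-3}w_C(y)\Bigr).
\end{equation}

Since $w_C\le|C|\,p_C$, we have $\sum_{|C|\ge j}y^{j-3}w_C(y)\le8j\varepsilon s^jy^{-2}$ for $y\in\cD$. So the cycles with $|C|\ge j$ make a negligible contribution to \eqref{eq:rest}.

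Now let $|C|=\ell\le j-2$, let $\Lambda$ be a value of $\tL_C$, and let $\tau=\max\Lambda-x$. If $y>\tau$, then $\chi_y(\Lambda)=0$. Suppose that $0<y\le\tau$. Each factor $yh_y(a)$ is nondecreasing in $y$, and for $a=\max\Lambda$ it equals $y/\tau$. Together with (D3), this gives
\[
y^{j-2}H_y(\Lambda)\le\frac y\tau\,\tau^{j-2}H_\tau(\Lambda)\le\frac y\tau\,2^{\ell-1}\langle F_\Lambda\rangle_{j-3}.
\]
Sum over $y\in\cD$ with $y\le\tau$, use $y\ge1$ and $\chi_y\le\ell$, and take expectations. We get $\sum_{y\in\cD}y^{j-3}w_C(y)\le\ell2^\ell\langle F_C\rangle_{j-3}$. These cycles therefore contribute $O(16^j(j-3)!\,M_{j-3}(x))$ to \eqref{eq:rest}. Division by $r!$ completes the proof.
\end{proof}

The last lemma concerns real functions only. It says that a steadily decreasing function and its integral are rarely both near integers, unless both are near zero.

\begin{lemma}\label{lem:round}
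Let $\kappa,L>0$ and $0<\delta\le1/8$. Let $Q\colon[\rho/2,\rho]\to[0,\infty)$ satisfy
\[
Q(x)-Q(x')\ge\kappa\,\frac{x'-x}\rho\,Q(x')\qquad(x<x'),
\]
and put $V(x)=\int_x^\rho Q$. Consider the half-integers $x\in[\rho/2,\rho]$ at which $Q(x)\le L$, both $Q(x)$ and $V(x)$ are within $\delta$ of integers, and $\max\{Q(x),V(x)\}>\delta$. Their number is at most
\[
2\delta\rho+16\sqrt{\delta\rho L/\kappa}+4L .
\]
\end{lemma}

\begin{proof}
The sets $\{|Q-k|\le\delta\}$, for integers $0\le k\le2L$, are disjoint intervals containing all the points to be counted. On the $k$th interval the function $f(x)=V(x)+kx$ is convex and $\delta$-Lipschitz. At the points to be counted it is within $\delta$ of $\frac k2+\Z$. Split the interval into at most two pieces on which $f$ is monotone. In one piece, let $I_1,I_2,\dots$ be the nonempty intervals $\{|f-v|\le\delta\}$ with $v\in\frac k2+\Z$, listed in increasing order of $v$.

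For $i\ge2$ let $g_i$ be the length of the gap between $I_{i-1}$ and $I_i$. Across this gap $f$ changes by $1-2\delta$, so $1\le\delta g_i/(1-2\delta)$. By convexity, $f$ is at least as steep on $I_i$ as on the gap, so $|I_i|\le2\delta g_i/(1-2\delta)$. Hence $I_i$ contains at most $|I_i|+1\le4\delta g_i$ half-integers. The gaps, over all $k$ and all pieces, are disjoint. This accounts for at most $2\delta\rho$ points.

It remains to consider the intervals $I_1$. For $k=0$ we use a single piece, which contains $\rho$ if it is nonempty. Then $Q,V\le\delta$ on $I_1$, and no point of $I_1$ is counted. For $k\ge1$ the slope $k-Q$ increases at rate at least $\kappa k/(2\rho)$. Since $f$ is monotone on $I_1$ and varies there by at most $2\delta$, we get $|I_1|\le\sqrt{8\delta\rho/(\kappa k)}$. These intervals contain at most
\[
2\sum_{1\le k\le2L}\Bigl(\sqrt{8\delta\rho/(\kappa k)}+1\Bigr)\le16\sqrt{\delta\rho L/\kappa}+4L
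\]
half-integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\delta=10^{-3}$ and $\delta_j=4^{-j}\delta$. Fix $\beta$ so that Lemma~\ref{lem:cross} and Proposition~\ref{prop:approx} hold and $\varepsilon e^{Bs}\le\delta/3$ for all $s\ge1$. Let $K$ be sufficiently large in terms of $\beta$ and $B$, and suppose that for some $s\ge1$
\[
N:=\sum_Cs^{-|C|}<e^{-Ks}\rho .
\]
The measure $\nu_s$ has mass $N$ and is supported on $\Z$. By Lemma~\ref{lem:cross}, the point $\rho+\frac12$ is not $s$-sparse, so $N>\varepsilon/2$. Hence
\begin{equation}\label{eq:large}
\rho>\tfrac12e^{(K-\beta)s},
\end{equation}
and $\rho$ exceeds any prescribed absolute constant once $K$ is large. Let $J$ be the largest odd integer with $(4B)^J\le\rho^{1/3}$. Then $J\ge3$ and $J=O(\log\rho)$.

\smallskip
\emph{Step 1: most points are sparse.}
Each half-integer of $[\rho/2,\rho]$ that is not $s$-sparse is the centre of an interval of some radius $u\ge\frac12$ and of $\nu_s$-measure greater than $\varepsilon u$. By the Vitali covering lemma, the union of these intervals has length at most $6N/\varepsilon$. So there are at most $6N/\varepsilon$ such points.

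Let $\Omega_1$ be the set of $s$-sparse points $x\in[\rho/2,\rho]$ with $T_j(x)\le\delta_j/3$ for all odd $j\ge1$. By \eqref{eq:T} and $c_{j+2}\le s^{j+2}N$, the number of half-integers of $[\rho/2,\rho]$ outside $\Omega_1$ is at most
\[
\frac{6N}\varepsilon+\sum_{j\ge1}\frac{12s^{j+2}N}{\delta_j\,j!}\le\Bigl(6e^{\beta s}+\frac{12s^2e^{4s}}\delta\Bigr)N\le\frac\rho{100}.
\]
Similarly, for every odd $j\ge3$,
\begin{equation}\label{eq:cj}
\frac{4c_j}{(j-1)!}\le4^{-j}\cdot16se^{4s}N\le8\delta_j\rho .
\end{equation}

\smallskip
\emph{Step 2: the moments vanish.}
We construct sets $\Omega_1\supseteq\Omega_3\supseteq\dots\supseteq\Omega_J$ such that
\begin{equation}\label{eq:ind}
m_{-1}(x)=\dots=m_j(x)=0\quad\text{and}\quad M_j(x)\le\delta_j\qquad(x\in\Omega_j).
\end{equation}
For $j=1$ this follows from Proposition~\ref{prop:approx} and Lemma~\ref{lem:integers}, because $M_0=M_1=0$.

Let $3\le j\le J$ be odd. Delete the $\lceil\sqrt\rho\,\rceil$ smallest elements of $\Omega_{j-2}$, and let $x$ be a remaining point. With $x_0=\min\Omega_{j-2}$, formula \eqref{eq:rec} gives
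\[
\sqrt\rho\,M_{j-3}(x)\le M_{j-2}(x_0)\le16\delta_j ,
\]
which is trivial for $j=3$. Therefore $B^jM_{j-3}(x)\le16\rho^{-1/6}\delta_j\le\delta_j/3$. By Proposition~\ref{prop:approx} and Lemma~\ref{lem:integers}, the numbers $M_{j-1}(x)$ and $M_j(x)$ are within $\delta_j$ of the integers $m_{j-1}(x)$ and $m_j(x)$. Moreover, \eqref{eq:rec} and \eqref{eq:cj} give
\[
M_{j-1}(x)\le\frac\rho2\,\delta_{j-2}+8\delta_j\rho=16\delta_j\rho .
\]
By Lemma~\ref{lem:tail}, we may apply Lemma~\ref{lem:round} to $Q=M_{j-1}$ and $V=M_j$, with tolerance $\delta_j$, $\kappa=4^{-j}$ and $L=16\delta_j\rho$. It shows that at most
\[
(66+64\cdot2^j)\,\delta_j\rho\le2^{-j}\rho/10
\]
of the remaining points have $\max\{M_{j-1},M_j\}>\delta_j$. Delete these as well, and call the resulting set $\Omega_j$. On $\Omega_j$ the integers $m_{j-1}$ and $m_j$ have modulus at most $2\delta_j$, so they vanish. This proves \eqref{eq:ind}.

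Altogether we have discarded at most $\rho/100+\rho/60+J\lceil\sqrt\rho\,\rceil<\rho/8-1$ half-integers. Hence there is a half-integer $x\in[\rho/2,5\rho/8]$ with $M_J(x)\le1$.

\smallskip
\emph{Step 3: the top of the spectrum.}
Fix this $x$, and let $|C|\le J/2$. If a value $\Lambda$ of $\tL_C$ has $\max\Lambda\ge3\rho/4$, then (D3) gives $\langle F_\Lambda\rangle_J\ge(\rho/8)^J(3\rho)^{-J/2}$. All contributions to $M_J(x)$ are nonnegative, so
\[
\sum_{|C|\le J/2}\nu_C([3\rho/4,\infty))\le\sum_{|C|\le J/2}\PP(\max\tL_C\ge3\rho/4)
\le J!\Bigl(\frac8\rho\Bigr)^J(3\rho)^{J/2}\le\Bigl(\frac{14J}{\sqrt\rho}\Bigr)^J\le\frac1\rho .
\]
Put $s'=(4B)^{24}s$ and $\varepsilon'=e^{-\beta s'}$. Since $(4B)^{2J}\ge(4B)^{J+2}>\rho^{1/3}$, the longer cycles satisfy
\[
\sum_{|C|>J/2}(s')^{-|C|}\le(4B)^{-12J}N\le\frac1\rho .
\]
For large $K$, using \eqref{eq:large} and $N<e^{-Ks}\rho$, we conclude that
\[
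\nu_{s'}([3\rho/4,\infty))\le\frac2\rho\le\frac{\varepsilon'}2,\qquad\nu_{s'}(\mathbb R)\le N\le\frac{\varepsilon'\rho}4 .
\]
Consider the interval of radius $u$ about $\rho+\frac12$. It has $\nu_{s'}$-measure zero if $u<\frac12$. Its measure is at most $\varepsilon'u$ by the first bound if $\frac12\le u\le\rho/4$, and by the second if $u>\rho/4$. Thus $\rho+\frac12$ is $s'$-sparse, contrary to Lemma~\ref{lem:cross}.
\end{proof}

\section{Integral graphs one edge away from bipartite}\label{sec:books}

The matrix $M$ in the following proof, and its comparison with the two signings of $G$, are taken from~\cite[Section~2]{BMS}. We observe that integrality forces equality for every eigenvalue, and that this determines the graph.

\begin{proof}[Proof of Theorem~\ref{thm:books}]
An eigenvector of $G_{t,p}$ with eigenvalue $z\ne0$ is determined by its entries at $u$ and $v$. Taking these entries equal or opposite shows that the nonzero eigenvalues are the nonzero roots of
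\[
z^2-z-(2t+p)\qquad\text{and}\qquad z^2+z-p .
\]
For $t\ge1$ these are all integers exactly when $2t+p=a(a+1)$ and $p=b(b+1)$ with integers $a>b\ge0$. The largest root is then $a+1$.

It remains to show that an integral graph $G$ as in the statement is some $G_{t,p}$ with $t\ge1$. Let $G-uv$ be bipartite, with adjacency matrix $A_0$. The vertices $u$ and $v$ lie in the same colour class. Put
\[
w_\pm=e_u\pm e_v,\qquad A_\pm=A_0\pm(e_ue_v^T+e_ve_u^T).
\]
Then $A_+=A(G)$, and changing signs on one colour class shows that $A_-$ is similar to $-A_+$. The matrix
\[
M=A_++w_-w_-^T=A_-+w_+w_+^T
\]
has trace $2$. List eigenvalues in nonincreasing order. Weyl's monotonicity theorem~\cite[Section~4.3]{HJ} gives $\lambda_i(M)\ge\lambda_i(A_\pm)$. So the numbers $\lambda_i(M)-\lambda_i(A_-)$ are nonnegative, and their sum is $2$. For $i=1$ and $i=n$ they are at least $\rho+\lambda_n(A_+)$, which is a positive integer by the Perron--Frobenius theorem. These two numbers must equal $1$, and all the others vanish.

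Thus $\lambda_n(A_+)=1-\rho$, and the spectrum of $M$ arises from that of $A_-$ on replacing $\rho-1$ and $-\rho$ by $\rho$ and $1-\rho$. By the matrix determinant lemma,
\[
1-w_+^T(zI-A_-)^{-1}w_+=\frac{\det(zI-M)}{\det(zI-A_-)}=\frac{(z-\rho)(z+\rho-1)}{(z-\rho+1)(z+\rho)} .
\]
The left side has a pole at every eigenvalue of $A_-$ whose eigenspace is not orthogonal to $w_+$. Hence $w_+$ lies in the sum of the eigenspaces for $\rho-1$ and $-\rho$, that is,
\[
A_-(A_-+I)w_+=\rho(\rho-1)w_+ .
\]
Now $(A_-+I)w_+=A_0w_+$, and this vector vanishes at $u$ and $v$. Consequently
\[
A_0^2w_+=\rho(\rho-1)w_+ .
\]
Every walk of length two in $G-uv$ that starts in $\{u,v\}$ therefore ends in $\{u,v\}$. As $G$ is connected, each vertex other than $u,v$ is pendant at $u$, pendant at $v$, or adjacent to exactly $u$ and $v$. Let $p_u$, $p_v$ and $t$ be the numbers of such vertices. The entries at $u$ and $v$ of the last identity give $p_u+2t=p_v+2t$. So $G\cong G_{t,p_u}$, and $t\ge1$ because $G$ is not bipartite.
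\end{proof}

\section{Odd girth, cyclomatic number and sharpness}\label{sec:remarks}

Different choices of $s$ in Theorem~\ref{thm:main} suit different graph parameters.

\begin{corollary}\label{cor:bounds}
Let $G$ be a connected non-bipartite integral graph with spectral radius $\rho$, odd girth $g$ and cyclomatic number $k=|E(G)|-|V(G)|+1$.
\begin{enumerate}
\item[(i)] $G$ has at least $(e^{-K}g)^g\rho$ odd cycles.
\item[(ii)] $\rho\le e^{(K+1)\sqrt k}$.
\item[(iii)] Suppose that each non-bipartite block of $G$, taken as a graph on its own, has maximum degree at most $\Delta$. If $G$ can be made bipartite by deleting $f$ edges, then $\rho\le e^{2K\Delta}f$. In particular, $\rho\le e^{2K\Delta}k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $s=g$, so that each odd cycle has weight at most $g^{-g}$. For (ii), fix a spanning tree. A cycle is determined by its edges outside the tree, and hence $\sum_Cs^{-|C|}\le(1+1/s)^k\le e^{k/s}$. Now take $s=\sqrt k$.

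For (iii), every odd cycle lies in a non-bipartite block and uses a deleted edge. At most $\Delta^\ell$ cycles of length $\ell$ pass through a given edge of such a block. With $s=2\Delta$ this gives $\sum_Cs^{-|C|}\le f$. Deleting the edges outside a spanning tree shows that we may take $f=k$.
\end{proof}

Part (i) has the factorial growth in $g$ of~\cite[Corollary~3.2]{BMS}, up to a factor exponential in $g$, and gains the factor $\rho$. Unlike that result, it counts odd cycles of all lengths.

\begin{corollary}\label{cor:finite}
For each $N\ge1$ there are only finitely many connected integral graphs with exactly $N$ odd cycles. They have diameter $O(N)$ and maximum degree $O(N^2)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} gives $\rho\le e^KN$. The maximum degree is at most $\rho^2$. The diameter is less than the number of distinct eigenvalues~\cite{BH}, which is at most $2\rho$.
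\end{proof}

\begin{example}\label{ex:linear}
For every integer $\rho\ge2$, the graph $G_{\rho-1,(\rho-1)(\rho-2)}$ is integral with spectral radius $\rho$, by Theorem~\ref{thm:books}. Its odd cycles are its $\rho-1$ triangles. Thus Theorem~\ref{thm:main} has the right order in $\rho$ for each fixed $s$.

There are also cacti with this property. Take $k$ triangles sharing one vertex, and attach $k(k-1)$ pendant vertices to each of the other $2k$ vertices. Every nonzero eigenvalue is a root of $z^2\pm z-k(k-1)$ or of $z^2-z-k(k+1)$. The graph is therefore integral, with $\rho=k+1$. So Corollary~\ref{cor:bounds}(iii) has the right order in $k$, already for $\Delta=2$.
\end{example}

\begin{example}\label{ex:odd}
The Kneser graph $K(2q+1,q)$ is connected, integral and $(q+1)$-regular, with odd girth $2q+1$ and at most $4^q$ vertices; see~\cite{GR}. It has at most $4^q(q+1)^\ell$ cycles of length $\ell$. For $s=4(q+1)$ we get
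\[
\sum_Cs^{-|C|}\le4^q\sum_{\ell\ge2q+1}4^{-\ell}\le4^{1-s/4}.
\]
Hence the exponential dependence on $s$ in Theorem~\ref{thm:main} is necessary.
\end{example}

\section{Dynamical applications}\label{sec:applications}

A graph is \emph{periodic} if its quantum walk $e^{-\ii tA(G)}$ returns to a scalar matrix at some time $t>0$; see~\cite{Godsil}. By~\cite[Proposition~4.1]{BMS}, a connected non-bipartite graph is integral as soon as it is periodic or its nonzero eigenvalues have rational ratios. The second condition says that the linearized rock--paper--scissors game considered there has commensurable frequencies. Our two theorems thus give the following.

\begin{corollary}
Let $G$ be a connected non-bipartite graph that is periodic, or whose nonzero eigenvalues have rational ratios. Then $G$ has at least $e^{-K}\rho$ odd cycles. If the deletion of one edge makes $G$ bipartite, then $G$ is one of the graphs listed in Theorem~\ref{thm:books}.
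\end{corollary}

\end{document}
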